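\documentclass[final]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\def \E {\mathbb E}
\def \P {\mathbb P}
\def \R {\mathbb R}
\def \B {\mathbb B_n}
\def \BP {{\mathcal{BP}}_k^n}
\def \Var {\operatorname{Var}}
\def \dovr {d_{\operatorname{ovr}}}
\newcommand {\vol}[2][n]{\left|#2 \right|_{#1}}
\newcommand {\ip}[2]{\langle #1,#2\rangle}

\title[Convex concentration and the slicing inequality]{The slicing inequality for functions with convex concentration and related norm inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The slicing inequality holds with a universal constant for log-concave functions, while for general functions on a convex body in $\R^n$ its constant can be as large as $\sqrt n$. We show that the only obstruction is a lack of concentration. Let $f$ be a centered probability density on a convex body $K$ of volume $1$, and let $\sigma^2$ be the largest variance of a convex $1$-Lipschitz function when $f$ is put in isotropic position. We prove that for every $1\le k\le n-1$ some subspace $F$ of codimension $k$ satisfies
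\[
\int_{K\cap F} f\ge (c\sigma)^{-k},
\]
where $c$ is a universal constant. No convexity or boundedness of $f$ is assumed, and the dependence on $\sigma$ is optimal in the whole range $\sigma\le\sqrt{n/k}$. The proof is based on a lower bound for the volume of a convex body that supports a concentrated measure. We also show that concentration of convex functions alone forces the mean of every norm to agree with its Gaussian mean up to logarithmic factors.
\end{abstract}
\maketitle

\section{Introduction}

Let $K\subseteq\R^n$ be a convex body, let $f$ be a non-negative function on $K$, and let $G_{n,n-k}$ be the set of linear subspaces of codimension $k$, where $1\le k\le n-1$. The {\it slicing inequality for functions} is the estimate
\begin{equation}\label{eq_slicing}
\int_K f\le S^k\,\vol{K}^{k/n}\sup_{F\in G_{n,n-k}}\int_{K\cap F}f,
\end{equation}
and the problem is to find how small $S$ can be taken. Here $\vol[m]{\cdot}$ is $m$-dimensional volume. For $f=1$ and $k=1$ this is Bourgain's slicing problem, which was solved by Klartag and Lehec \cite{KLslicing}.

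For general $f$ the known estimates depend on the geometry of $K$. The class $\BP$ of generalized $k$-intersection bodies consists of the star bodies whose radial function, raised to the power $k$, is a uniform limit of finite sums of $k$-th powers of radial functions of centered ellipsoids. Write $\dovr(K,\BP)$ for the infimum of $(\vol{D}/\vol{K})^{1/n}$ over all $D\in\BP$ containing $K$. In what follows $c,c'$ are positive universal constants whose values may vary.

\begin{theorem}[\cite{Kold,KPZ}]\label{res_known}
If $K$ is origin-symmetric and $f$ is even and continuous, then \eqref{eq_slicing} holds with $S=c\,\dovr(K,\BP)$. Moreover,
\[
\dovr(K,\BP)\le\min\left\{\sqrt n,\ c\sqrt{n/k}\,\log^{3/2}(en/k)\right\}.
\]
\end{theorem}

The growth with the dimension cannot be avoided. For hyperplanes, the examples of Klartag and Koldobsky \cite{KK} and of Klartag and Livshyts \cite{KLiv} show that $S$ may have order $\sqrt n$. In codimension $k$, Haddad \cite{Haddad} obtained the lower bound $c\sqrt{n/(k\log n)}$, and Tao \cite{Tao} recently removed the logarithm.

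This leaves the question of which {\it functions} satisfy \eqref{eq_slicing} with a universal constant on every convex body. Log-concave functions do, as a consequence of \cite{KLslicing}. Tail estimates for linear functionals give only a partial substitute for log-concavity: under a $\psi_\alpha$ condition Bourgain's method yields $S\le c\,n^{(2-\alpha)/4}\log n$ for $k=1$, and the power of $n$ is sharp (see \cite{KK}). As far as we know, $n^{1/4}\log n$ was the best available bound even for isotropic densities with a bounded Poincar\'e constant. We show that a much weaker property than the Poincar\'e inequality already makes $S$ bounded.

\begin{definition}
Let $X$ be a random vector in $\R^n$ with invertible covariance matrix $\Sigma$. Its convex concentration constant $\sigma(X)$ is given by
\[
\sigma(X)^2=\sup\left\{\Var\varphi(\Sigma^{-1/2}X):\ \varphi:\R^n\to\R\text{ is convex and $1$-Lipschitz}\right\}.
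\]
If the density of $X$ is proportional to $f$, we write $\sigma(f)=\sigma(X)$.
\end{definition}

The constant $\sigma(X)$ is affinely invariant and lies between $1$ and $\sqrt n$. Call $X$ {\it isotropic} if it is centered and $\Sigma$ is the identity. For isotropic $X$, the number $\sigma(X)^2$ is at most the Poincar\'e constant. In particular $\sigma(X)\le c$ for log-concave $X$, by the recent proof of the Kannan--Lov\'asz--Simonovits (KLS) conjecture; see \cite{BKL} and the references there.

The constant is also bounded for many measures that satisfy no Poincar\'e inequality, such as the uniform measure on $\{-1,1\}^n$ and its marginals \cite{Tal}. A bound on $\sigma(f)$ therefore says nothing about the maximum or the entropy of $f$, which are the quantities one estimates in the log-concave case. Our main result is the following.

\begin{theorem}\label{res_main}
Let $K\subseteq\R^n$ be a convex body and let $f\ge0$ be a Borel function on $K$ with finite positive integral and barycenter at the origin. Then for every $1\le k\le n-1$,
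\[
\int_K f\le\big(c\,\sigma(f)\big)^k\,\vol{K}^{k/n}\sup_{F\in G_{n,n-k}}\int_{K\cap F}f.
\]
\end{theorem}

At one extreme, $\sigma(f)\le\sqrt n$ gives back Koldobsky's bound $c\sqrt n$. At the other, Theorem \ref{res_main} and the KLS theorem give back the slicing theorem. The linear dependence on $\sigma(f)$ is correct at every level up to $\sqrt{n/k}$, beyond which Theorem \ref{res_known} takes over up to its logarithmic factor.

\begin{theorem}\label{res_sharp}
Let $1\le k\le n-1$ and $1\le s\le\sqrt{n/k}$. There are an origin-symmetric convex body $K\subseteq\R^n$ of volume $1$ and an even continuous probability density $f$ on $K$ such that $\sigma(f)\le cs$ and
\[
\int_{K\cap F}f\le(c/s)^k
\]
for every affine subspace $F$ of codimension $k$.
\end{theorem}

The endpoint $s=\sqrt{n/k}$ recovers the lower bounds of \cite{KLiv,Tao}. Our construction differs from theirs and uses Kashin's theorem instead of nets.

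Theorem \ref{res_main} comes from a volume estimate that holds for all random vectors, including discrete ones. We write $\|\cdot\|_K$ for the norm whose unit ball is the origin-symmetric convex body $K$.

\begin{theorem}\label{res_volume}
Let $X$ be a centered random vector in $\R^n$ with invertible covariance matrix $\Sigma$.
\begin{enumerate}
\item For every origin-symmetric convex body $K$,
\[
\vol{K}^{1/n}\left(\E\|X\|_K^2\right)^{1/2}\ge\frac{c\,(\det\Sigma)^{1/2n}}{\sigma(X)}.
\]
\item If $X$ takes its values in a convex body $K$, symmetric or not, then
\[
\vol{K}^{1/n}\ge\frac{c\,(\det\Sigma)^{1/2n}}{\sigma(X)}.
\]
\end{enumerate}
\end{theorem}

For $X$ uniform on $K$, part (2) says that the isotropic constant of $K$ is at most $c\,\sigma(X)$. The closest earlier implications of this kind concern log-concave measures. Ball and Nguyen \cite{BN} bounded the isotropic constant of such a measure by an exponential of its Poincar\'e constant. Eldan and Klartag \cite{EK} bounded it linearly by the thin-shell constant, taken in the worst case over all log-concave measures. Theorem \ref{res_volume} is linear, involves only the given measure, and does not require log-concavity.

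We record three consequences. The Euclidean unit ball is denoted by $\B$, and $Z_p(X)$ is the convex body with support function $z\mapsto(\E|\ip Xz|^p)^{1/p}$.

\begin{corollary}\label{res_corollary}
Let $X$ be an isotropic random vector in $\R^n$, $n\ge2$.
\begin{enumerate}
\item If $K\subseteq\sqrt n\,\B$ is an origin-symmetric convex body and $X$ takes its values in $K$, then $\dovr(K,\BP)\le c\,\sigma(X)$ for all $1\le k\le n-1$.
\item If $X$ takes only $N$ values, then $\log(1+N/n)\ge cn/\sigma(X)^2$.
\item If $2\le p\le n$ and $\E|X|^p<\infty$, then $\vol{Z_p(X)}^{1/n}\ge c\sqrt{p/n}\,/\sigma(X)$.
\end{enumerate}
\end{corollary}

By John's theorem, a vector as in (1) exists whenever $\sqrt n\,\B$ is the ellipsoid of minimal volume containing $K$. If this one vector is concentrated, then {\it all} even continuous functions on $K$ satisfy \eqref{eq_slicing} with a universal constant.

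Finally, convex concentration determines the mean of every norm up to logarithms. Let $G$ be a standard Gaussian vector in $\R^n$.

\begin{theorem}\label{res_gauss}
For every isotropic random vector $X$ in $\R^n$, $n\ge2$, and every norm $\|\cdot\|$,
\[
\frac{c}{\sigma(X)\log^{3/2}n}\,\E\|G\|\le\left(\E\|X\|^2\right)^{1/2}\le c'\sigma(X)\sqrt{\log n}\ \E\|G\|.
\]
\end{theorem}

For log-concave vectors, the upper estimate goes back to Eldan and Lehec \cite{EL}. Lower estimates are due to Bizeul and Klartag \cite{BK} and, in optimal form, to Bizeul \cite{Bizeul}. The factor $\sqrt{\log n}$ on the right is necessary, as the maximum of independent two-sided exponential variables shows. We do not claim that the exponent $3/2$ on the left is optimal.

The idea behind Theorem \ref{res_volume} is the following. If $K$ is small, its polar body supports a Gaussian-like vector $Z$ that is long but nearly orthogonal to all of $K$. A large multiple of $\ip{\cdot}{Z}$ can then be hidden inside a convex function without increasing its Lipschitz constant, and this contradicts concentration.

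Some of the tools have well-known precedents. Estimating the polar body and concluding with the reverse Santal\'o inequality goes back to Klartag \cite{Klartag}. Brazitikos \cite{Braz} follows the covariance of a log-concave measure under Gaussian weights in his proof of the slicing theorem. Lemma \ref{res_two} below is the elementary fact underlying Hoeffding's decomposition. Our proofs use neither the slicing theorem nor the KLS theorem.

\section{Proof of Theorems \ref{res_main} and \ref{res_volume}}

We write $|x|$ for the Euclidean norm, $K^\circ$ for the polar body, and $\|\cdot\|_{L_2}$ for the $L_2$ norm of a random variable. A random vector $X$ is {\it symmetric} if $-X$ has the same law. When $X$ and $Z$ are independent, $\E_X$ and $\Var_X$ are taken in $X$ with $Z$ fixed.

We begin with two classical results. The first is a case of the Brascamp--Lieb variance inequality, and the second is the Bourgain--Milman inequality \cite{BM} with Kuperberg's constant.

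\begin{lemma}[\cite{BL}]\label{res_BL}
If $Z$ has the law of $G$ conditioned to lie in a convex body, then $\Var h(Z)\le\E|\nabla h(Z)|^2$ for every $h\in C^1(\R^n)$.
\end{lemma}

\begin{theorem}[\cite{Kup}]\label{res_santalo}
Every origin-symmetric convex body $K\subseteq\R^n$ satisfies $\vol K\vol{K^\circ}\ge\pi^n/n!$. In particular $\vol K^{1/n}\vol{K^\circ}^{1/n}\ge\pi/n$.
\end{theorem}

The next lemma reduces our statements to symmetric vectors.

\begin{lemma}\label{res_symm}
Let $X$ be centered with invertible covariance matrix, let $X'$ be an independent copy, and put $\tilde X=(X-X')/\sqrt2$. Then $\tilde X$ is symmetric, has the same covariance as $X$, and $\sigma(\tilde X)\le\sigma(X)$. For every norm,
\[
\tfrac12\,\E\|X\|^2\le\E\|\tilde X\|^2\le2\,\E\|X\|^2.
\]
\end{lemma}

\begin{proof}
We may assume that $X$ is isotropic. If $\varphi$ is convex and $1$-Lipschitz, then $\varphi(\tilde X)$ is convex and $2^{-1/2}$-Lipschitz in each of $X$ and $X'$. By subadditivity of the variance on product spaces,
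\[
\Var\varphi(\tilde X)\le\E\Var_X\varphi(\tilde X)+\E\Var_{X'}\varphi(\tilde X)\le\sigma(X)^2.
\]
The two norm estimates follow from Jensen's inequality and the triangle inequality.
\end{proof}

\begin{lemma}\label{res_two}
Let $X,Z$ be independent and let $g,h$ be square integrable functions of $(X,Z)$. If $\ell=g-h$ satisfies $\E_X\ell=\E_Z\ell=0$, then
\[
\|\ell\|_{L_2}\le(\E\Var_Xg)^{1/2}+(\E\Var_Zh)^{1/2}.
\]
\end{lemma}

\begin{proof}
The function $\ell$ is orthogonal to all functions of $X$ alone and to all functions of $Z$ alone. Hence
\[
\E\ell^2=\E\big[\ell\,(g-\E_Xg)\big]-\E\big[\ell\,(h-\E_Zh)\big],
\]
and we apply the Cauchy--Schwarz inequality to both terms.
\end{proof}

We now construct the convex functions on which concentration will be tested. For $x\in\R^n$, let $\bar x$ be the point of $\sqrt n\,\B$ nearest to $x$. It is a multiple of $x$ by a number in $[0,1]$.

\begin{lemma}\label{res_test}
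Let $K$ be an origin-symmetric convex body, let $H,R>0$, and define
\[
\varphi(w)=\max_{|y|\le\sqrt n}\left\{\ip wy-\tfrac12|y|^2-RH\|y\|_K\right\}.
\]
Then $\varphi$ is convex, $\sqrt n$-Lipschitz and of class $C^1$. For all $x\in\R^n$ and $z\in HK^\circ$,
\[
|\nabla\varphi(x+Rz)-\bar x|^2\le RH\|\bar x\|_K-R\ip{\bar x}z.
\]
\end{lemma}

\begin{proof}
The function $\varphi$ is the Legendre transform of a strongly convex function with domain $\sqrt n\,\B$. It is therefore convex and $C^1$, and $\nabla\varphi(w)\in\sqrt n\,\B$ is the unique maximizer in its definition.

Fix $x$ and $z$, and consider on $\sqrt n\,\B$ the functions
\[
g_0(y)=\ip xy-\tfrac12|y|^2,\qquad g_1(y)=R\ip zy-RH\|y\|_K.
\]
The maximizer of $g_0$ is $\bar x$, and the maximizer of $g_0+g_1$ is $p=\nabla\varphi(x+Rz)$. Both functions remain concave after adding $\frac12|y|^2$, so
\[
g_0(\bar x)-g_0(p)\ge\tfrac12|p-\bar x|^2,\qquad
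(g_0+g_1)(p)-(g_0+g_1)(\bar x)\ge\tfrac12|p-\bar x|^2.
\]
Adding these gives $|p-\bar x|^2\le g_1(p)-g_1(\bar x)$. Since $z\in HK^\circ$, we have $g_1(p)\le0$, and the estimate follows.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{res_moment}
Let $X$ be symmetric and isotropic, put $\sigma=\sigma(X)$, and let $K$ be an origin-symmetric convex body with $\E\|X\|_K^2\le1$. Let $0<u\le1$ and $H=un/\sigma$. If $Z$ has the law of $G$ conditioned to lie in $HK^\circ$, then
\[
\E|Z|^2\le9u^{2/3}n.
\]
\end{proposition}

\begin{proof}
Take $Z$ independent of $X$. Since $X$ is isotropic,
\begin{equation}\label{eq_split}
(\E|Z|^2)^{1/2}=\|\ip XZ\|_{L_2}\le\|\ip{\bar X}Z\|_{L_2}+\|\ip{X-\bar X}Z\|_{L_2}.
\end{equation}

For the first term, let $R=\sigma u^{-1/3}$ and let $\varphi$ be the function of Lemma \ref{res_test}. Put
\[
g=\varphi(X+RZ),\qquad\ell=R\ip{\bar X}Z,\qquad h=g-\ell.
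\]
Both $\bar X$ and $Z$ are symmetric, so $\E_X\ell=\E_Z\ell=0$. For fixed $Z$, the function $g$ is convex and $\sqrt n$-Lipschitz in $X$, which gives
\[
\E\Var_Xg\le n\sigma^2.
\]
The gradient of $h$ in the variable $Z$ is $R(\nabla\varphi(X+RZ)-\bar X)$. By Lemmas \ref{res_BL} and \ref{res_test},
\[
\E\Var_Zh\le R^2\,\E\big[RH\|\bar X\|_K-R\ip{\bar X}Z\big]\le R^3H.
\]
Here we used $\E\|\bar X\|_K\le\E\|X\|_K\le1$ and $\E\ip{\bar X}Z=0$. Lemma \ref{res_two} now yields
\begin{equation}\label{eq_bulk}
\|\ip{\bar X}Z\|_{L_2}\le\frac{\sigma\sqrt n}R+\sqrt{RH}=2u^{1/3}\sqrt n.
\end{equation}

For the second term, let $T=X-\bar X$. Since $\E|X|\le\sqrt n$,
\[
|T|=(|X|-\sqrt n)_+\le\big||X|-\E|X|\big|,
\]
so $\E|T|^2\le\Var|X|\le\sigma^2$. Lemma \ref{res_BL} applied to linear functions gives $\E\ip TZ^2\le\E|T|^2\le\sigma^2$. On the other hand $|\ip TZ|\le H\|T\|_K\le H\|X\|_K$, so $\E\ip TZ^2\le H^2$. Taking the geometric mean of the two bounds,
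\begin{equation}\label{eq_tail}
\E\ip TZ^2\le\sigma H=un.
\end{equation}
By \eqref{eq_split}, \eqref{eq_bulk} and \eqref{eq_tail}, we have $(\E|Z|^2)^{1/2}\le(2u^{1/3}+u^{1/2})\sqrt n\le3u^{1/3}\sqrt n$.
\end{proof}

The bound of Proposition \ref{res_moment} is integrable with respect to $du/u$ near $0$. This lets us pass to volume with no logarithmic loss.

\begin{proposition}\label{res_polar}
For every isotropic $X$ and every origin-symmetric convex body $K$,
\[
\vol{K^\circ}^{1/n}\le\frac{c\,\sigma(X)}n\left(\E\|X\|_K^2\right)^{1/2}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{res_symm} and homogeneity we may assume that $X$ is symmetric and $\E\|X\|_K^2=1$. Put $\sigma=\sigma(X)$ and
\[
\Phi(H)=\int_{K^\circ}e^{-H^2|y|^2/2}\,dy,\qquad H\ge0.
\]
Then $\Phi(0)=\vol{K^\circ}$ and $\Phi(H)\le(2\pi)^{n/2}H^{-n}$. Let $Z_H$ have the law of $G$ conditioned to lie in $HK^\circ$. The change of variables $z=Hy$ shows that
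\[
-H\,\frac{\Phi'(H)}{\Phi(H)}=\E|Z_H|^2.
\]
Take $H_0=n/(27\sigma)$. By Proposition \ref{res_moment},
\[
\log\frac{\Phi(0)}{\Phi(H_0)}=\int_0^{H_0}\E|Z_H|^2\,\frac{dH}H\le9n\int_0^{1/27}u^{2/3}\,\frac{du}u=\frac32\,n.
\]
Hence $\vol{K^\circ}^{1/n}\le27e^{3/2}\sqrt{2\pi}\,\sigma/n$.
\end{proof}

It remains to find a large section when the covariance is small.

\begin{lemma}\label{res_section}
Let $f$ be a Borel probability density on $\R^n$ with barycenter at the origin and covariance matrix $\Sigma$. For $1\le k\le n-1$,
\[
\sup_{F\in G_{n,n-k}}\int_Ff\ge\left(c\,(\det\Sigma)^{1/2n}\right)^{-k}.
\]
\end{lemma}

\begin{proof}
Call the supremum $M$ and put $m=k+1$. Let $E$ be spanned by eigenvectors for the $m$ smallest eigenvalues of $\Sigma$, and let $\Sigma_E$ be the restriction of $\Sigma$ to $E$. Then $(\det\Sigma_E)^{1/m}\le(\det\Sigma)^{1/n}$.

Consider the marginal $g(y)=\int_{y+E^\perp}f$ on $E$. For each $\theta$ in the unit sphere $S_E$ of $E$, the subspace $E^\perp\oplus\R\theta$ has codimension $k$, so $\int_\R g(r\theta)\,dr\le M$.

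By Markov's inequality, the ellipsoid $D=\{y\in E:\ip{\Sigma_E^{-1}y}y\le2m\}$ satisfies $\int_Dg\ge1/2$. Let $\rho$ be its radial function and let $\omega_m$ be the volume of the unit ball of $E$. Polar coordinates and H\"older's inequality give
\[
1\le2\int_Dg=\int_{S_E}\int_{-\rho(\theta)}^{\rho(\theta)}g(r\theta)|r|^k\,dr\,d\theta
\le M\int_{S_E}\rho^k\le Mm\omega_m\left(\frac{\vol[m]D}{\omega_m}\right)^{k/m}.
\]
The last expression is at most $Mm\omega_m(2m)^{k/2}(\det\Sigma)^{k/2n}$. Since $\omega_m\le(2\pi e/m)^{m/2}$, we have $m\omega_m(2m)^{k/2}\le c^k$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res_volume}]
Part (1) is invariant under applying the same invertible linear map to $X$ and $K$. For isotropic $X$ it follows from Proposition \ref{res_polar} and Theorem \ref{res_santalo}.

For part (2), the vector $\tilde X$ of Lemma \ref{res_symm} takes its values in the origin-symmetric body $L=(K-K)/\sqrt2$. Part (1) gives $\vol L^{1/n}\ge c(\det\Sigma)^{1/2n}/\sigma(X)$. The Rogers--Shephard inequality $\vol{K-K}\le4^n\vol K$ from \cite{RS} completes the proof.
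\end{proof}

\begin{proof}[Proof of Theorem \ref{res_main}]
Extend $f$ by zero outside $K$ and normalize it to be a probability density, with covariance matrix $\Sigma$. Theorem \ref{res_volume}(2) gives $(\det\Sigma)^{1/2n}\le c\,\sigma(f)\vol K^{1/n}$. Inserting this in Lemma \ref{res_section} proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{res_sharp}}

The example is a projection of a product measure whose coordinates are small most of the time. We need two classical results.

\begin{theorem}[Gluskin \cite{Gluskin}]\label{res_gluskin}
If $N\ge n$ and $x_1,\dots,x_N\in\B$, then the convex hull $Q$ of the points $\pm x_i$ satisfies $\vol Q^{1/n}\le c\sqrt{\log(1+N/n)}/n$.
\end{theorem}

\begin{theorem}[Kashin \cite{Kashin}]\label{res_kashin}
There is a universal constant $\beta>0$ such that for every $n$ some linear isometric embedding $V:\R^n\to\R^{2n}$ satisfies $\sum_i|(Vz)_i|\ge\beta\sqrt n\,|z|$ for all $z\in\R^n$.
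\end{theorem}

Fix such a $V$ and a universal integer $L\ge16/\beta^2$. The coordinates of $Vz$ with absolute value less than $\beta|z|/(4\sqrt n)$ contribute at most $\beta\sqrt n|z|/2$ to the sum. By the Cauchy--Schwarz inequality, there are at least $\beta^2n/4$ other coordinates. In particular,
\begin{equation}\label{eq_spread}
\#\left\{i:(Vz)_i^2\ge\frac{|z|^2}{Ln}\right\}\ge\frac nL.
\end{equation}

\begin{definition}\label{def_example}
Let $1\le s\le\sqrt{n/k}$. Let $\xi\in\R^{2n}$ have independent coordinates, each distributed as
\[
\frac gs+s\sum_{j=1}^L(\gamma_j-\gamma_j').
\]
Here all variables are independent, $g$ is standard Gaussian, and $\gamma_j,\gamma_j'$ have density $x^{a-1}e^{-x}/\Gamma(a)$ on $(0,\infty)$ with $a=s^{-2}$. Define
\[
W=V^T\xi,\qquad K_0=\Big\{V^Tx:\sum_{i=1}^{2n}|x_i|\le12Ln/s\Big\},
\]
and let $f_0$ be the density of $W$.
\end{definition}

The Gaussian terms contribute to $W$ an independent summand distributed as $G/s$. Thus $f_0$ is a mixture of translates of one Gaussian density, and it is even, positive and continuous. The next three propositions describe the volume of $K_0$, the sections of $f_0$ and the concentration of $W$.

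\begin{proposition}\label{res_ex_volume}
We have $\vol{K_0}^{1/n}\le c/s$ and $\P(W\in K_0)\ge1/2$.
\end{proposition}

\begin{proof}
The body $K_0$ is the convex hull of $2n$ pairs of opposite points of norm at most $12Ln/s$. The first claim is therefore a case of Theorem \ref{res_gluskin}.

Since $\E\gamma_j=s^{-2}$, we have $\E|\xi_i|\le(2L+1)/s\le3L/s$. Hence $\E\sum_i|\xi_i|\le6Ln/s$, and Markov's inequality gives the second claim.
\end{proof}

\begin{proposition}\label{res_ex_section}
For $1\le j\le k$ and every affine subspace $F$ of codimension $j$, we have $\int_Ff_0\le c^j$.
\end{proposition}

\begin{proof}
The characteristic function of $\xi_i$ is $e^{-t^2/2s^2}(1+s^2t^2)^{-L/s^2}$. Put $q=n/s^2$, so that $q\ge k\ge j$. By \eqref{eq_spread}, the characteristic function of $W$ satisfies
\[
0<\E e^{i\ip zW}\le\left(1+\frac{|z|^2}{Lq}\right)^{-q}\le\left(1+\frac{|z|^2}{Lj}\right)^{-j}.
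\]
The last step holds because $(1+t/q)^q$ increases with $q$ for $t\ge0$.

Write $F=y+E^\perp$ with $\dim E=j$ and $y\in E$. Then $\int_Ff_0$ is the value at $y$ of the continuous density of the orthogonal projection of $W$ onto $E$. By Fourier inversion and Stirling's formula,
\[
\int_Ff_0\le(2\pi)^{-j}\int_E\left(1+\frac{|z|^2}{Lj}\right)^{-j}dz
=\left(\frac{Lj}{4\pi}\right)^{j/2}\frac{\Gamma(j/2)}{\Gamma(j)}\le c^j.\qedhere
\]
\end{proof}

\begin{proposition}\label{res_ex_conc}
Every $1$-Lipschitz function $\varphi$ satisfies $\Var\varphi(W)\le9Ls^2$.
\end{proposition}

\begin{proof}
Since $a\le1$, we have $\int_x^\infty t^{a-1}e^{-t}dt\le x^{a-1}e^{-x}$. For a Lipschitz function $h$ with $h(0)=0$ it follows that
\[
\E h(\gamma_1)^2=\int_0^\infty2h(x)h'(x)\,\P(\gamma_1>x)\,dx\le2\,\E|h(\gamma_1)h'(\gamma_1)|.
\]
Thus $\E h(\gamma_1)^2\le4\,\E h'(\gamma_1)^2$, and $\gamma_1$ has Poincar\'e constant at most $4$.

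By tensorization, each $\xi_i$ has Poincar\'e constant at most $s^{-2}+8Ls^2\le9Ls^2$, and so does $\xi$. We conclude by observing that $\varphi\circ V^T$ is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res_sharp}]
Let $Y$ have the law of $W$ conditioned to lie in $K_0$. By Proposition \ref{res_ex_volume}, its density $f_1$ satisfies $f_1\le2f_0$.

Proposition \ref{res_ex_section} with $j=1$ shows that all one-dimensional marginals of $Y$ have densities bounded by a universal constant. Their variances are therefore bounded below by a universal constant, and the covariance matrix $\Sigma$ of $Y$ satisfies $\|\Sigma^{-1/2}\|_{\rm op}\le c$. For a $1$-Lipschitz function $\varphi$, Proposition \ref{res_ex_conc} gives
\[
\Var\varphi(\Sigma^{-1/2}Y)\le2\Var\varphi(\Sigma^{-1/2}W)\le cs^2.
\]
Hence $\sigma(Y)\le cs$.

Put $\lambda=\vol{K_0}^{1/n}$ and $K=K_0/\lambda$, and let $f(x)=\lambda^nf_1(\lambda x)$ on $K$. Then $\vol K=1$, and $f$ is an even continuous probability density on $K$ with $\sigma(f)=\sigma(Y)$. For an affine subspace $F$ of codimension $k$, Propositions \ref{res_ex_volume} and \ref{res_ex_section} give
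\[
\int_{K\cap F}f\le2\lambda^k\int_{\lambda F}f_0\le(c/s)^k.\qedhere
\]
\end{proof}

\section{Proof of Corollary \ref{res_corollary} and Theorem \ref{res_gauss}}

In this section $X$ is isotropic and $\sigma=\sigma(X)$.

\begin{proof}[Proof of Corollary \ref{res_corollary}]
(1) Theorem \ref{res_volume} gives $\vol K^{1/n}\ge c/\sigma$. The ball $\sqrt n\,\B$ contains $K$, belongs to $\BP$, and satisfies $\vol{\sqrt n\,\B}^{1/n}\le\sqrt{2\pi e}$.

(2) Let $K$ be the convex hull of the points $\pm\sqrt n\,x/|x|$, where $x$ runs over the non-zero values of $X$. These values span $\R^n$, and $\|X\|_K\le|X|/\sqrt n$. Hence $\E\|X\|_K^2\le1$, and Theorems \ref{res_volume} and \ref{res_gluskin} give
\[
c/\sigma\le\vol K^{1/n}\le c'\sqrt{\log(1+N/n)/n}.
\]

(3) Let $Y$ be uniform on $D=Z_p(X)^\circ$ and independent of $X$, and let $K=Z_p(Y)^\circ$. Then
\[
\E\|X\|_K^p=\E|\ip XY|^p=\E\|Y\|_D^p\le1.
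\]
Since $p\ge2$, Proposition \ref{res_polar} gives $\vol{Z_p(Y)}^{1/n}\le c\sigma/n$.

By the inequality of Lutwak, Yang and Zhang \cite{LYZ}, the ratio $\vol{Z_p(Y)}/\vol D$ is minimal when $D$ is a Euclidean ball. For $p\le n$ this yields $\vol{Z_p(Y)}^{1/n}\ge c\sqrt{p/n}\,\vol D^{1/n}$. Therefore $\vol D^{1/n}\le c\sigma/\sqrt{pn}$, and Theorem \ref{res_santalo} gives the claim.
\end{proof}

For Theorem \ref{res_gauss} we show that one Gaussian smoothing allows us to halve the Lipschitz constant of a convex function at little cost.

\begin{lemma}\label{res_halving}
Assume that $X$ is symmetric, and let $\varphi$ be even, convex and $b$-Lipschitz. Put $R=4\sigma$ and $\psi(x)=\E\varphi(x+RG)$. There is an even, convex, $(b/2)$-Lipschitz function $\tilde\varphi\le\psi$ such that
\[
\E\varphi(X)\le\E\tilde\varphi(X)+2\sigma b.
\]
\end{lemma}

\begin{proof}
The function $\psi$ is smooth, even, convex and $b$-Lipschitz, and $\varphi\le\psi$ by Jensen's inequality. Define
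\[
\tilde\varphi(x)=\inf_{y\in\R^n}\left\{\psi(y)+\tfrac b2|x-y|\right\}.
\]
The infimum is finite because $\psi\ge\psi(0)$. The function $\tilde\varphi$ is even, convex and $(b/2)$-Lipschitz, and $\tilde\varphi\le\psi$. By convexity of $\psi$, equality holds at every $x$ with $|\nabla\psi(x)|\le b/2$.

Take $G$ independent of $X$, and let $m(z)=\E\varphi(X+Rz)$. This function is even, so $\E[m(G)G]=0$. Gaussian integration by parts gives
\[
R\nabla\psi(x)=\E\big[(\varphi(x+RG)-m(G))\,G\big].
\]
The coordinates of $G$ are orthonormal in $L_2$. Applying Bessel's inequality and averaging over $x=X$, we get
\[
R^2\,\E|\nabla\psi(X)|^2\le\E\Var_X\varphi(X+RG)\le\sigma^2b^2.
\]
By Markov's inequality, $|\nabla\psi(X)|\le b/2$ with probability at least $3/4$.

Consequently $\Delta=\psi(X)-\tilde\varphi(X)$ vanishes with probability at least $3/4$. Since $\psi$ and $\tilde\varphi$ are both convex and Lipschitz, $\Delta$ has standard deviation at most $\frac32\sigma b$. Hence
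\[
\tfrac34(\E\Delta)^2\le\Var\Delta\le\tfrac94\sigma^2b^2.
\]
This gives $\E\Delta\le2\sigma b$, and the lemma follows from $\varphi\le\psi$.
\end{proof}

\begin{proposition}\label{res_upper}
If $X$ is symmetric and $n\ge2$, then every seminorm $\varphi$ satisfies
\[
\|\varphi(X)\|_{L_2}\le c\,\sigma\sqrt{\log n}\ \E\varphi(G).
\]
\end{proposition}

\begin{proof}
Let $b$ be the Lipschitz constant of $\varphi$. There is a vector $v$ with $|v|=b$ and $\varphi\ge|\ip\cdot v|$, so $b\le\sqrt{\pi/2}\,\E\varphi(G)$.

Starting from $\varphi_0=\varphi$, apply Lemma \ref{res_halving} repeatedly. This produces even, convex, $2^{-j}b$-Lipschitz functions $\varphi_j$. By induction they satisfy
\[
\varphi_j(x)\le\E\varphi(x+4\sigma\sqrt j\,G),\qquad\E\varphi(X)\le\E\varphi_j(X)+4\sigma b.
\]
For $j=\lceil\log_2n\rceil$ we have
\[
\E\varphi_j(X)\le\varphi_j(0)+2^{-j}b\sqrt n\le4\sigma\sqrt j\,\E\varphi(G)+b.
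\]
This bounds $\E\varphi(X)$ as required. Finally, $\|\varphi(X)\|_{L_2}\le\E\varphi(X)+\sigma b$ by the definition of $\sigma$.
\end{proof}

The lower estimate follows by the usual trace duality argument. It relies on Pisier's bound for the $K$-convexity constant, which we use in the following form.

\begin{theorem}[{\cite[Chapter 2]{Pisier}}]\label{res_pisier}
Let $n\ge2$, let $\theta:\R^n\to\R^n$ be bounded and measurable, and let $A=\E[\theta(G)G^T]$. For every norm on $\R^n$,
\[
\left(\E\|AG\|^2\right)^{1/2}\le c\log n\,\left(\E\|\theta(G)\|^2\right)^{1/2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{res_gauss}]
By Lemma \ref{res_symm} we may assume that $X$ is symmetric. The upper estimate is then Proposition \ref{res_upper}.

Let $\|\cdot\|_*$ be the dual norm, and let $\theta(x)$ be the gradient of $\|\cdot\|$ at $x$, which exists almost everywhere. It satisfies $\|\theta(x)\|_*=1$ and $\ip{\theta(x)}x=\|x\|$. The matrix $A=\E[\theta(G)G^T]$ thus has trace $\E\|G\|$, and Theorem \ref{res_pisier} gives $\E\|AG\|_*\le c\log n$.

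We now use the isotropy of $X$ and apply Proposition \ref{res_upper} to the seminorm $x\mapsto\|Ax\|_*$:
\[
\E\|G\|=\E\ip X{AX}\le\left(\E\|X\|^2\right)^{1/2}\left(\E\|AX\|_*^2\right)^{1/2}
\le c\,\sigma\log^{3/2}n\,\left(\E\|X\|^2\right)^{1/2}.\qedhere
\]
\end{proof}

\end{document}
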